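# Post-Lie algebroids beyond Lie algebra actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munthe-Kaas, Stern and Verdier proved that a transitive post-Lie algebroid whose connection comes from an ordinary linear connection is locally an action algebroid. We prove a structure theorem that needs neither hypothesis: every post-Lie algebroid is the derivative of an étale cocycle on a Lie groupoid. In the transitive case this gives a global description and a complete local classification. We then construct transitive post-Lie algebroids on all stably parallelizable manifolds, including all exotic spheres, on all manifolds of dimension at most three, and on all orientable four-manifolds.

## 1. Introduction

Everything is smooth and finite-dimensional. The base manifold $M$ is connected and has no boundary. Principal actions are left actions. The arrow space of a Lie groupoid need not be Hausdorff.

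A *post-Lie algebroid* is a Lie algebroid $(A,\rho,[\![\cdot,\cdot]\!])$ over $M$ with a fibrewise Lie bracket $[\cdot,\cdot]$ and a flat $A$-connection $\nabla$ on $A$, such that $\nabla$ preserves $[\cdot,\cdot]$ and

$$[\![X,Y]\!]=\nabla_XY-\nabla_YX+[X,Y].\tag{1}$$

This is equivalent to the definition in [ML]; see [MSV, §3]. The algebroid is *pre-Lie* if $[\cdot,\cdot]=0$, and *transitive* if $\rho$ is onto. On a manifold with a transitive post-Lie algebroid, the flow of every vector field has a Lie–Butcher series.

### Previous results

The main theorem of [MSV] assumes that

1. $A$ is transitive, and
2. $\nabla_X=\nabla'_{\rho(X)}$ for some $TM$-connection $\nabla'$ on $A$.

It concludes that $A$ is locally the action algebroid of a transitive Lie algebra action, with its canonical flat connection. The conclusion is global if $M$ is simply connected. The earlier results of [Bl, AC] allow non-transitive $A$, but require a flat $TM$-connection satisfying a stronger compatibility condition.

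Grong, Munthe-Kaas and Stava [GMS] later constructed a post-Lie structure on every manifold having a connection with parallel curvature and torsion. They use invariant vector fields on the holonomy bundle, and their examples need not satisfy hypothesis 2.

Sheng, Tang and Zhu [STZ] showed that post-Lie groupoids differentiate to post-Lie algebroids, and posed geometric integration as an open problem. When $M$ is a point, the relation with affine actions on Lie groups is due to Burde, Dekimpe and Vercammen [BDV]. The recent papers [BLS, Ra] develop the algebraic theory.

The manifolds in [MSV] and [GMS] are locally homogeneous. A closed simply connected one is a homogeneous space of a compact group [Pa, Mo], and so has a metric of positive scalar curvature. This excludes, for example, the K3 surface and Hitchin's exotic spheres [Hi].

### New results

Let $\mathcal G\rightrightarrows M$ be a Lie groupoid with source $\mathbf s$ and target $\mathbf t$. Suppose it acts on a bundle of Lie groups $\mathcal N=\bigcup_xN_x$, not necessarily locally trivial, by isomorphisms $g:N_{\mathbf s(g)}\to N_{\mathbf t(g)}$. An *étale cocycle* is a local diffeomorphism $D:\mathcal G\to\mathcal N$ with

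$$D(g)\in N_{\mathbf t(g)},\qquad D(gh)=D(g)\cdot g(D(h)).\tag{2}$$

Its derivative at the units identifies the vector bundles $\operatorname{Lie}\mathcal G$ and $\operatorname{Lie}\mathcal N$. Thus $\operatorname{Lie}\mathcal G$ acquires a fibrewise bracket from $\mathcal N$ and a connection from the action.

**Theorem A.** *This construction always gives a post-Lie algebroid, and every post-Lie algebroid arises in this way. In particular, every post-Lie algebroid is integrable as a Lie algebroid.*

The post-Lie groupoids of [STZ] have $D$ bijective. This cannot be required in general: for the pre-Lie algebra $\mathbb R$ with $\nabla_xy=xy$, one has $D(t)=e^t-1$.

An *affine map* of a Lie group $N$ is a map $y\mapsto y_0\,\alpha(y)$ with $\alpha\in\operatorname{Aut}N$. A *developed bundle* over $M$ consists of a principal $H$-bundle $P\to M$, an action of $H$ by affine maps on a Lie group $N$, and an equivariant local diffeomorphism $D:P\to N$.

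**Theorem B.**

**(a)** *For every developed bundle, $TP/H$ is a transitive post-Lie algebroid. Every transitive post-Lie algebroid is of this form, with $P$ and $N$ simply connected.*

**(b)** *For a transitive post-Lie algebroid and $x\in M$, put*

$$\mathfrak n=(A_x,[\cdot,\cdot]),\qquad \mathfrak h=\{(v,\nabla_v):v\in\ker\rho_x\}\subset\mathfrak n\rtimes\operatorname{Der}\mathfrak n .$$

*This gives a bijection between isomorphism classes of germs of transitive post-Lie algebroids and isomorphism classes of pairs $(\mathfrak n,\mathfrak h)$, where $\mathfrak n$ is a Lie algebra and $\mathfrak h\subset\mathfrak n\rtimes\operatorname{Der}\mathfrak n$ is a subalgebra with $\mathfrak h\cap\operatorname{Der}\mathfrak n=0$.*

**(c)** *The algebroid is pre-Lie if and only if $\mathfrak n$ is abelian. Hypothesis 2 holds if and only if $\mathfrak h\subset\mathfrak n$, and in that case (a) gives the theorem of [MSV].*

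Our main result concerns which manifolds occur. Let $\Lambda$ be a finite-dimensional unital associative real algebra, and let $V$ be a finite-dimensional left $\Lambda$-module. Put

$$V^\circ=\{e\in V:\ b\mapsto be\text{ is injective on }\Lambda\},\qquad \mathbb P_\Lambda(V)=V^\circ/\Lambda^\times .$$

These quotients are manifolds (§4), and they form a class closed under products. Matrix algebras acting on rectangular matrices give all real, complex and quaternionic Grassmannians.

**Theorem C.** *Suppose that $\dim\mathbb P_\Lambda(V)\le\dim M$, and that $TM$ is stably isomorphic to $f^*T\mathbb P_\Lambda(V)$ for some continuous map $f:M\to\mathbb P_\Lambda(V)$. Then $M$ carries a transitive post-Lie algebroid.*

**Corollary D.** *Each of the following carries a transitive post-Lie algebroid:*

- **(a)** *every stably parallelizable manifold, and in particular every exotic sphere;*
- **(b)** *every manifold of dimension at most $3$;*
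- **(c)** *every orientable $4$-manifold;*
- **(d)** *$M\times S^j$, for every $m$-manifold $M$ and every $j\ge m^2\geq1$.*

The conclusion drawn in [MSV], that Lie–Butcher series require a local transitive Lie algebra action, therefore depends on hypothesis 2. Without that hypothesis, closed simply connected manifolds with no transitive Lie algebra action occur as well.

We do not decide whether every closed manifold carries a transitive post-Lie algebroid. We also do not claim that the algebroids of Theorem C can be chosen pre-Lie.

## 2. Proof of Theorem A

We use the integrability theorem of Crainic and Fernandes [CF, Theorem 4.1]. Call a central element $v$ of the isotropy algebra $\ker\rho_x$ a *monodromy element* if the constant $A$-path $v$ is $A$-homotopic to the zero path. This means that there is a Lie algebroid morphism $\Psi:T[0,1]^2\to A$ that restricts to $v\,dt$ on one edge and to zero on the other three. The theorem says that $A$ is integrable if and only if some neighbourhood of the zero section contains no nonzero monodromy element.

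**Step 1: integrability.** Choose a fibre metric and a $TM$-connection $\nabla^0$ on $A$. For $v\in A_x$, define endomorphisms of $A_x$ by

$$C_v=\nabla_v-\nabla^0_{\rho(v)},\qquad \operatorname{ad}_v=[v,\cdot].$$

The conditions $\|C_v\|<1$ and $\|\operatorname{ad}_v\|<1$ define a neighbourhood of the zero section. Let $v\in A_x$ be a monodromy element in this neighbourhood. We show that $v=0$, using twice that $\|T\|<1$ and $e^T=1$ imply $T=0$.

Let $\gamma:[0,1]^2\to M$ be the base map of $\Psi$. It equals $x$ on the boundary. The pullback of $\nabla$ by $\Psi$ is a flat connection on $\gamma^*A$ that preserves the bracket. It is trivial along three edges and equals $\partial_t+C_v$ along the fourth. Hence $e^{-C_v}=1$, so $C_v=0$.

Parallel transport therefore identifies $\gamma^*A$ with the trivial bundle with fibre $\mathfrak n=(A_x,[\cdot,\cdot])$, and this identification is the identity over the boundary.

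Equation (1) says that the identity map $\iota\in\Omega^1(A;A)$ satisfies $d_\nabla\iota(X,Y)=-[\iota X,\iota Y]$. Thus $\Psi^*\iota$ is an $\mathfrak n$-valued Maurer–Cartan form on the square. Its holonomy around the boundary is trivial, so $\exp v=1$ in the simply connected group $N$ of $\mathfrak n$.

It follows that $e^{\operatorname{ad}_v}=1$, so $\operatorname{ad}_v=0$. If $v\neq0$, then $K=\exp(\mathbb Rv)$ is a central circle in $N$. This contradicts the exact sequence $\pi_2(N/K)\to\pi_1(K)\to\pi_1(N)$, because $\pi_2$ of a Lie group vanishes. So $v=0$, and $A$ is integrable.

**Step 2: the cocycle.** Let $\mathcal G$ integrate $A$, with simply connected fibres $\mathcal G^x=\mathbf t^{-1}(x)$. Sections $X$ of $A$ correspond to left-invariant vector fields $X^L$ tangent to these fibres. Let $\mathcal N$ be the bundle of simply connected Lie groups integrating $(A,[\cdot,\cdot])$, which exists by [DL].

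By Lie's second theorem for groupoids (see [CF]), $\nabla$ integrates to a representation $R_g:A_{\mathbf s(g)}\to A_{\mathbf t(g)}$. Writing $\widehat Y(g)=R_gY(\mathbf s(g))$, this means that

$$X^L\widehat Y=\widehat{\nabla_XY}.\tag{3}$$

Since $\nabla$ preserves the bracket, so does each $R_g$. Hence $R_g$ integrates to an isomorphism $g:N_{\mathbf s(g)}\to N_{\mathbf t(g)}$.

Define an $A_x$-valued coframe $\omega$ on $\mathcal G^x$ by $\omega(X^L)=\widehat X$. By (3),

$$d\omega(X^L,Y^L)+[\omega X^L,\omega Y^L]=\big(\nabla_XY-\nabla_YX-[\![X,Y]\!]+[X,Y]\big)^{\wedge}.\tag{4}$$

The right side vanishes by (1). As $\mathcal G^x$ is simply connected, there is a unique map $D:\mathcal G^x\to N_x$ with $D(1_x)=1$ and $D^{-1}dD=\omega$. It is a local diffeomorphism.

As functions of $h$, both sides of the identity in (2) have left logarithmic derivative $R_g\omega$, and they agree at the unit. So (2) holds.

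It remains to check smoothness across fibres. Near the units, the action is smooth because $g(\exp\xi)=\exp(R_g\xi)$, and $D$ is smooth by the smooth dependence of solutions of differential equations on parameters. Every element of $\mathcal N$ or $\mathcal G$ is a product of elements close to units, and locally the factors can be chosen smoothly. Multiplicativity and (2) then give smoothness everywhere.

**Step 3: the converse.** Given an étale cocycle, the action induces a bracket-preserving representation $R$ on $\operatorname{Lie}\mathcal G\cong\operatorname{Lie}\mathcal N$. Equation (3) then defines a flat connection that preserves the bracket. Differentiating (2) in $h$ at a unit gives $D^{-1}dD=\omega$. So the left side of (4) vanishes, which gives (1). ∎

## 3. Proof of Theorem B

**(a)** Given a developed bundle, use $D^{-1}dD$ to identify vector fields on $P$ with functions $F:P\to\mathfrak n=\operatorname{Lie}N$. Let $\nabla$ be differentiation of these functions, and let $[\cdot,\cdot]$ be their pointwise bracket. The Maurer–Cartan equation gives (1).

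If $h\in H$ acts on $N$ with automorphism part $\alpha_h$, then the invariant vector fields are those satisfying

$$F(hp)=(\alpha_h)_*F(p).\tag{5}$$

They are closed under both operations, so $TP/H$ is a transitive post-Lie algebroid.

Conversely, let $A$ be transitive, and use the objects of Step 2. Then $\mathbf s:P=\mathcal G^x\to M$ is a principal bundle for the isotropy group $H$ at $x$, and $A=TP/H$. By (2), the formula $h\cdot y=D(h)\,h(y)$ defines an affine action on $N_x$ for which $D|_P$ is equivariant. By (3), the induced post-Lie structure is the given one.

**(b)** Take a developed bundle with $N$ simply connected and $D(p)=1$ for some $p$ over $x$. Then $A_x\cong T_pP\cong\mathfrak n$.

Suppose $\eta\in\operatorname{Lie}H$ acts on $N$ through $(\xi,\delta)\in\mathfrak n\rtimes\operatorname{Der}\mathfrak n$. The vertical vector at $p$ defined by $\eta$ is $\xi$, and differentiating (5) gives $\nabla_\xi=\delta$. So $\operatorname{Lie}H$ maps isomorphically onto $\mathfrak h$. In particular, $\mathfrak h$ is a subalgebra meeting $\operatorname{Der}\mathfrak n$ trivially.

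Choose a small submanifold $L\subset N$ through $1$ such that $T_1L$ is complementary to the projection of $\mathfrak h$ to $\mathfrak n$. Its lift through $p$ is the image of a local section of $P$. Near $x$ we may therefore identify

$$M=L,\qquad P=H\times L,\qquad D(h,l)=h\cdot l.$$

The algebroid is determined by these data near $\{1\}\times L$, where they depend only on $(\mathfrak n,\mathfrak h)$ and $L$. Using corresponding choices of $L$, we see that isomorphic pairs give isomorphic germs.

For an arbitrary pair, let $H$ and $N$ be the simply connected groups of $\mathfrak h$ and $\mathfrak n$. Since $\mathfrak h\cap\operatorname{Der}\mathfrak n=0$, the same formulas define a developed bundle over a small $L$. It realizes the given pair.

**(c)** The first statement follows from (a). Hypothesis 2 says that $\nabla_v=0$ for all $v\in\ker\rho$, so it implies $\mathfrak h\subset\mathfrak n$.

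Conversely, suppose $\mathfrak h\subset\mathfrak n$. Then the identity component $H^0$ acts by left translations. By (5), invariant functions are constant along $H^0$-orbits, which is hypothesis 2. Moreover, the constant functions $P\to\mathfrak n$ descend to the covering $P/H^0\to M$. There they form a parallel frame with constant structure coefficients, which is the transitive $\mathfrak n$-action of [MSV]. ∎

For example, $\mathbb R^{n+1}\setminus\{0\}\to S^n$ and $V^\circ\to\mathbb P_\Lambda(V)$ are developed bundles with $N$ abelian. Their bases therefore carry transitive pre-Lie algebroids.

We will use (a) in the following form.

**Lemma 1.** *Let a Lie group $\Gamma$ act transitively on a manifold $\mathcal Y$, and let $H$ act on $\mathcal Y$ through a homomorphism $H\to\Gamma$. Suppose a principal $H$-bundle $P\to M$ admits an equivariant local diffeomorphism $\psi:P\to\mathcal Y$. Then $M$ carries a transitive post-Lie algebroid.*

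*Proof.* Write $\mathcal Y=\Gamma/K$ and put $P'=\{(p,\gamma)\in P\times\Gamma:\psi(p)=\gamma K\}$. This is a principal $(H\times K)$-bundle over $M$ for the action

$$(h,k)(p,\gamma)=(hp,\,h\gamma k^{-1}).$$

The projection $P'\to\Gamma$ is a pullback of $\psi$, so it is a local diffeomorphism. The maps $\gamma\mapsto h\gamma k^{-1}=(hk^{-1})(k\gamma k^{-1})$ are affine. Hence $P'$ is a developed bundle. ∎

## 4. Maps that fold along spheres

The proof of Theorem C has two parts. In this section we find a map $M\to\mathbb P_\Lambda(V)$ that is a local diffeomorphism except for folds along spheres. In §5 we enlarge the structure group so as to remove the folds.

Put $G=\Lambda^\times$ and $\mathbb P=\mathbb P_\Lambda(V)$. The action of $G$ on $V^\circ$ is free. To see that it is proper, suppose $e_j\to e$ and $h_je_j\to e'$ in $V^\circ$. Then $h_j$ converges to some $h\in\Lambda$ with $he=e'$. If $bh=0$, then $be'=0$ and so $b=0$. Hence $h$ is a unit. Thus $V^\circ\to\mathbb P$ is a principal $G$-bundle, with vertical space $\Lambda e$ at $e$.

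Let $n=\dim M$. If $n\le1$, then $M$ is a Lie group and Theorem C is clear, so assume $n\ge2$. After multiplying $\mathbb P$ by copies of $\mathbb{RP}^1$, we may also assume $\dim\mathbb P=n$.

We use Phillips' theorem [Ph]: if a manifold $U$ has no compact component, then taking the differential is a weak homotopy equivalence from the space of submersions $U\to\mathbb P$ to the space of fibrewise surjective bundle maps $TU\to T\mathbb P$.

If $M$ is noncompact, it has the homotopy type of a complex of dimension less than $n$. The stable isomorphism then gives $TM\cong f^*T\mathbb P$, and Phillips' theorem gives a local diffeomorphism $M\to\mathbb P$. The pullback of $V^\circ$ is a developed bundle, which proves Theorem C in this case. From now on $M$ is closed.

The next lemma is a case of the folding theorems of Poénaru [Po] and Eliashberg [El]; see also [An]. We include a proof of the form we need.

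**Lemma 2.** *There are a smooth map $f:M\to\mathbb P$ and disjoint collars $U_i\cong S^{n-1}\times(-\varepsilon,\varepsilon)$, $1\le i\le r$, contained in a ball in $M$, with the following properties.*

- *The map $f$ is a local diffeomorphism off the spheres $\Sigma_i=S^{n-1}\times\{0\}$.*
- *On $U_i$ we have $f(p,t)=k_i(p,t^2)$, where $k_i$ is a local diffeomorphism.*

*Proof.* Let $E$ be the pullback of $T\mathbb P$ by the given map. Bundles of rank $n+1$ on $M$ are in the stable range, so $E\oplus\mathbb R\cong TM\oplus\mathbb R$. Hence $E\cong\xi^\perp$ for a nowhere zero section $\xi$ of $TM\oplus\mathbb R$.

By obstruction theory, such sections are classified up to homotopy by a degree $d\in H^n(M;\mathbb Z_w)=\mathbb Z$, where $\mathbb Z_w$ is the orientation system. For a generic section $(Z,c)$, the degree is the sum of the indices of the zeros of $Z$ at which $c<0$.

We choose a compact domain $W$ inside a ball, bounded by a nonempty union $\Sigma$ of round spheres, with $\chi(W)=d$.

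- If $d\ge1$, take $d$ disjoint balls.
- If $d\le0$ and $n$ is even, take a ball with $1-d$ holes.
- If $n$ is odd, the image of $\pi_n(SO(n+1))\to\pi_n(S^n)$ contains $2\mathbb Z$. Automorphisms of $TM\oplus\mathbb R$ supported in a ball therefore change $d$ by any even integer, and we may assume $d\ge1$.

Let $W'$ be the closure of $M\setminus W$. Choose a Morse function $\theta$ with regular value $0$ and $W=\{\theta\le0\}$. The section $(\operatorname{grad}\theta,\theta)$ has degree $\chi(W)$, so

$$E\cong\{(w,c)\in TM\oplus\mathbb R:\ d\theta(w)+c\theta=0\}.$$

Off $\Sigma$, this bundle projects isomorphically to $TM$. Near $\Sigma$, it is spanned by $T\Sigma$ and $(\theta\partial_\theta,-1)$, and $\theta\partial_\theta$ points away from $\Sigma$ on both sides. Thus $E$ is obtained by gluing $TW$ to $TW'$, using the identity on $T\Sigma$ and matching the outward normals.

Enlarge $W$ and $W'$ by open exterior collars. Each enlargement contains a copy of $C=\Sigma\times(-2,2)$, whose coordinate $s$ is at most $0$ on the original domain. The description of $E$ gives fibrewise invertible bundle maps from the tangent bundles of the two enlargements to $T\mathbb P$, and these agree on $TC|_\Sigma$.

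By Phillips' theorem, these bundle maps are homotopic to the differentials of local diffeomorphisms $k^0$ and $k^1$. By the same theorem, the restrictions of $k^0$ and $k^1$ to $C$ are joined by a path $k^\tau$, $0\le\tau\le1$, of local diffeomorphisms. We may take this path smooth near $\Sigma\times[-1,1]$.

On $\Sigma\times[0,(2j+1)\pi]$, define

$$f(p,x)=k^{\tau(x)}(p,\sin x).$$

Here $\tau$ goes from $0$ to $1$, is constant near each endpoint and each zero of $\cos x$, and satisfies $|\tau'(x)|\le\epsilon|\cos x|$. For any $\epsilon>0$, such a function exists when $j$ is large.

Then $\partial_xf=\cos x\,(\partial_sk^\tau+O(\epsilon))$. By compactness, for small $\epsilon$ the map $f$ is a local diffeomorphism wherever $\cos x\ne0$. Near a zero of $\cos x$ there is a coordinate $t$ with $\sin x=\pm(1-t^2)$, so $f$ has the required form there.

Using $s=\sin x$ at the two ends, $f$ glues to $k^0$ on $W$ and to $k^1$ on $W'$. The result is defined on

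$$W\cup\big(\Sigma\times[0,(2j+1)\pi]\big)\cup W'\cong M,$$

and its fold spheres are parallel to components of $\Sigma$. ∎

Regard $S^{n-1}$ as the unit sphere in $\mathbb R^n$.

**Lemma 3.** *After a perturbation, $f$ is still a local diffeomorphism off the $\Sigma_i$, and on $U_i$ it has a lift to $V^\circ$ of the form*

$$F_i(p,t)=\phi_i(p)+t^2\nu_i(p,t).$$

*Here $\nu_i$ is smooth, $\phi_i:\mathbb R^n\to V$ is polynomial, and for every $p\in S^{n-1}$ the map*

$$\Lambda\oplus p^\perp\oplus\mathbb R\to V,\qquad (c,b,\ell)\mapsto c\,\phi_i(p)+(d\phi_i)_p(b)+\ell\,\nu_i(p,0)\tag{6}$$

*is an isomorphism.*

*Proof.* Since $\Sigma_i$ lies in a ball, $f|_{\Sigma_i}$ is null-homotopic. So $k_i$ has a lift $\hat k$ to $V^\circ$. For $F(p,t)=\hat k(p,t^2)$, the map

$$(c,b,\ell)\mapsto cF+\partial_bF+\ell\,t^{-1}\partial_tF\tag{7}$$

is an isomorphism at every point of $U_i$, including where $t=0$.

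Let $\chi(t)$ be a compactly supported cutoff equal to $1$ near $0$. Choose a polynomial $\phi_i$ that is $C^1$-close to $\hat k(\cdot,0)$ on the sphere, and put

$$F_i(p,t)=F(p,t)+\chi(t)\big(\phi_i(p)-\hat k(p,0)\big).$$

Since $\chi'(t)/t$ is bounded, (7) remains an isomorphism for $F_i$ if the approximation is close enough. Hence $F_i$ takes values in $V^\circ$ and projects to a local diffeomorphism where $t\ne0$.

Near $t=0$ we have $F_i-\phi_i=\hat k(p,t^2)-\hat k(p,0)$, which is divisible by $t^2$. Finally, (7) at $t=0$ gives (6). ∎

## 5. Removing the folds

We now construct the data required by Lemma 1. The construction is motivated by deformation to the normal cone. The use of an invariant sum of fractions in (10) follows an idea from Nagata's unipotent actions [Na].

Fix an integer $\kappa\ge\max_i\deg\phi_i$.

### 5.1. The model for one fold

Write points of $\mathbb R^{n+2}$ as $y=(t,z,s)$ with $z\in\mathbb R^n$. Let $Q(y)=|z|^2-ts$, with polar form $\langle\cdot,\cdot\rangle$. Put

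$$B=\{(y,y'):Q(y)=1,\ \langle y,y'\rangle=0\},\qquad y'=(t',z',s').$$

This is a manifold of dimension $2n+2$. The linear maps

$$(y,y')\mapsto\big(Ty,\ T(\mu y'+\Xi y)\big),\qquad T\in O(Q),\quad \mu>0,\quad \Xi\in\mathfrak o(Q),$$

form a Lie group $\Gamma_0$. It acts transitively on $B$, by Witt's theorem and the equality $\mathfrak o(Q)y=y^\perp$.

For $a\in\mathbb R^n$ and $\lambda>0$, define $\Xi_a\in\mathfrak o(Q)$ and $\Delta_\lambda\in O(Q)$ by

$$\Xi_a(t,z,s)=(0,\,ta,\,2z\cdot a),\qquad \Delta_\lambda(t,z,s)=(\lambda t,\,z,\,s/\lambda).$$

The maps $\Xi_a$ commute with each other, and $\Delta_\lambda\Xi_a\Delta_\lambda^{-1}=\Xi_{a/\lambda}$.

On $Z=B\times\Lambda$, consider the following transformations.

| Parameter | Image of $(y,y',g)$ |
|---|---|
| $a\in\mathbb R^n$ | $(e^{\Xi_a}y,\ e^{\Xi_a}y',\ g)$ |
| $b\in\mathbb R^n$ | $(y,\ y'+\Xi_by,\ g)$ |
| $c\in\Lambda$ | $(y,\ y',\ g+t^2c)$ |
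| $\lambda>0$ | $(\Delta_\lambda y,\ \lambda^{-1}\Delta_\lambda y',\ \lambda^2g)$ |
| $\mu>0$ | $(y,\ \mu y',\ \mu^{-\kappa}g)$ |

The first three families commute. The last two commute with each other and normalize the first three by rescaling their parameters. We obtain an action of the group

$$S=(\mathbb R^n\times\mathbb R^n\times\Lambda)\rtimes\mathbb R_{>0}^2,\qquad \dim S=\dim Z.$$

Write elements of $\operatorname{Lie}S$ as $(a,b,c,\ell,m)$, where $\ell$ and $m$ correspond to $\lambda$ and $\mu$. At a point with $t'=1$ and $z'=0$, the infinitesimal action satisfies

$$\begin{aligned}\delta t&=\ell t,&\delta z&=ta,&\delta g&=t^2c+(2\ell-\kappa m)g,\\ \delta t'&=m,&\delta z'&=a+tb,&\delta s'&=2z\cdot b+(m-2\ell)s'.\end{aligned}\tag{8}$$

In particular, the action is locally free at every such point with $t\ne0$.

For each $i$, define $V$-valued functions

$$\Phi_i=(t')^{\kappa}\,\phi_i\!\left(\frac{t'z-tz'}{t'}\right),\qquad w_i=\frac{g\,\Phi_i}{t^2}.$$

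The function $\Phi_i$ is a homogeneous polynomial of degree $\kappa$ in $t'$ and $t'z-tz'$. It is invariant under $a$ and $\lambda$, and $\mu$ multiplies it by $\mu^\kappa$. Hence $w_i$ is invariant under $a$, $\lambda$ and $\mu$.

The transformation $c$ adds the polynomial $c\Phi_i$ to $w_i$. The transformation $b$ adds $-t^2b$ to $t'z-tz'$, so it too changes $w_i$ by a polynomial. Therefore

$$w_i-w_i\circ\sigma\quad\text{is a polynomial for every }\sigma\in S.\tag{9}$$

Give $y$ and $y'$ weight $1$, and give $g$ weight $2$. Elements of $S$ rescale $t$ and do not raise weighted degree. So the polynomial in (9) has weighted degree at most $2\kappa$, and its coefficients depend smoothly on $\sigma$.

### 5.2. The homogeneous space

Let $\mathcal Y=Z^r\times V$, with points $(\zeta_1,\dots,\zeta_r,u)$ and $\zeta_i=(y_i,y_i',g_i)$. By (9), the formula

$$\sigma\cdot(\zeta,u)=\Big(\sigma\zeta,\ u+\sum_i\big(w_i(\zeta_i)-w_i(\sigma_i\zeta_i)\big)\Big)$$

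defines a smooth action of $S^r$ on all of $\mathcal Y$. On the dense open set where every $t_i\ne0$, this action preserves the function

$$v=u+\sum_iw_i(\zeta_i).\tag{10}$$

Let $h\in G$ act by $g_i\mapsto hg_i$ and $u\mapsto hu$. It multiplies $v$ by $h$, and it normalizes $S^r$ by sending each parameter $c$ to $hc$. So the group $H=S^r\rtimes G$ acts on $\mathcal Y$.

Now write $\mathcal Y=B^r\times\Lambda^r\times V$, and consider the transformations

$$(\beta,g,u)\mapsto\big(\gamma\beta,\ L_1g+q_1(\beta),\ L_2u+q_2(\beta,g)\big)$$

of the ambient vector space. Here $\gamma\in\Gamma_0^r$, the maps $L_1$ and $L_2$ are real linear automorphisms, and $q_1$ and $q_2$ are polynomials of weighted degree at most $2$ and $2\kappa$ respectively.

Composition and inversion preserve these degree bounds. So these transformations form a finite-dimensional Lie group $\Gamma$. It acts transitively on $\mathcal Y$, and $H$ acts through a homomorphism $H\to\Gamma$.

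### 5.3. The equivariant map

Let

$$P_0=f^*V^\circ=\{(x,e)\in M\times V^\circ:f(x)=Ge\}.$$

This is a principal $G$-bundle, and $\dim P_0=\dim V$.

Each $\Sigma_i$ lies in a ball and therefore separates $M$. Choose $\theta_i:M\to\mathbb R$ with zero set $\Sigma_i$, equal to the collar coordinate $t$ near $\Sigma_i$ and to $\pm1$ outside a compact subset of $U_i$. Choose also a function $\chi_i$, compactly supported in $U_i$ and equal to $1$ near $\Sigma_i$.

Define $\psi_0:P_0\to\mathcal Y$ as follows, using the coordinates $(p,t)$ on $U_i$. First put

$$y_i=\Big(\theta_i,\ \chi_i\,p,\ \frac{\chi_i^2-1}{\theta_i}\Big),\qquad y_i'=\Big(1,\ 0,\ \frac{1-\chi_i^2}{\theta_i^2}\Big).$$

These functions are smooth on $M$, and $(y_i,y_i')\in B$. Over $U_i$, write $e=hF_i(x)$ with $h\in G$ and put $g_i=\chi_ih$. Elsewhere put $g_i=0$. Finally, off the spheres, put

$$u=\frac{e}{\theta_1^2\cdots\theta_r^2}-\sum_iw_i(y_i,y_i',g_i).\tag{11}$$

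Near $\Sigma_i$, for $j\neq i$, the component $\zeta_j$ is constant, with $t_j=\pm1$ and $g_j=0$. The remaining components are

$$y_i=(t,p,0),\qquad y_i'=(1,0,0),\qquad g_i=h,\qquad u=h\,\frac{F_i(p,t)-\phi_i(p)}{t^2}=h\,\nu_i(p,t).\tag{12}$$

So $\psi_0$ extends smoothly over the spheres, and it is $G$-equivariant.

Let $P=H\times_GP_0\cong S^r\times P_0$. This is a principal $H$-bundle over $M$, and

$$\psi:P\to\mathcal Y,\qquad \psi(\sigma,q)=\sigma\cdot\psi_0(q),$$

is $H$-equivariant.

**Lemma 4.** *The map $\psi$ is a local diffeomorphism.*

*Proof.* We have $\dim P=\dim\mathcal Y$. By equivariance, it suffices to show that $d\psi$ is injective at one point $(1,q)$ over each $x\in M$. Let $(\eta_1,\dots,\eta_r,\dot q)$ lie in its kernel.

*Suppose $x$ lies on no $\Sigma_i$.* By (10) and (11),

$$v\circ\psi(\sigma,(x,e))=\frac{e}{\theta_1(x)^2\cdots\theta_r(x)^2}.$$

Near $q$, the right side is a $G$-equivariant map $P_0\to V^\circ$ covering the local diffeomorphism $f$. It is therefore a local diffeomorphism, and so $\dot q=0$. Since every $t_i\neq0$, (8) then gives $\eta_i=0$ for all $i$.

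*Suppose $x=(p,0)\in\Sigma_i$.* Take $q$ with $h=1$. For $j\ne i$, the component $\zeta_j\circ\psi_0$ is constant near $q$ and has $t_j\ne0$. So $\eta_j=0$ by (8).

Write $\eta_i=(a,b,c,\ell,m)$ and $\dot q=(\dot p,\dot t,\dot h)$. By (8) and (12), the vanishing of the components $t,z,t',z',s',g$ of the $i$-th factor gives, in that order,

$$\dot t=0,\qquad \dot p=0,\qquad m=0,\qquad a=0,\qquad p\cdot b=0,\qquad \dot h=-2\ell .$$

The derivative of $w_i$ along $\eta_i$ is a polynomial, whose value at this point is $c\,\phi_i(p)-(d\phi_i)_p(b)$. The vanishing of the $u$-component therefore reads

$$-2\ell\,\nu_i(p,0)-c\,\phi_i(p)+(d\phi_i)_p(b)=0.$$

Since $b\in p^\perp$, the isomorphism (6) gives $\ell=0$, $c=0$ and $b=0$. Hence $\dot h=0$ as well. ∎

Lemmas 1 and 4 prove Theorem C. ∎

## 6. Proof of Corollary D

**(a)** Apply Theorem C to a constant map to the point $\mathbb P_{\mathbb R}(\mathbb R)$. Homotopy spheres are stably parallelizable by [KM, Theorem 3.1].

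**(b)** We may assume $n=2$ or $n=3$. The Wu formula gives $w_2=w_1^2$; in the noncompact case, apply it to doubles of compact domains. Let $L=\det TM$. Then $TM$ and $L^{\oplus3}$ have the same $w_1$ and $w_2$. They are stably isomorphic, because $B\mathrm{Spin}$ is $3$-connected.

The bundle $L^{\oplus3}$ has a nowhere zero section. For $n=2$ this holds for dimension reasons. For $n=3$ the obstruction is the Euler class, which is $2$-torsion because the rank is odd. It lies in the torsion-free group $H^3(M;\mathbb Z_w)$, so it vanishes.

The section gives a map $f:M\to\mathbb{RP}^2$ that pulls back the tautological line bundle to $L$. Thus $f^*T\mathbb{RP}^2\oplus\mathbb R\cong L^{\oplus3}$, and Theorem C applies.

**(c)** On every orientable $4$-manifold, $w_2$ has an integral lift $c$ [GS, §5.7]. Represent $c$ by a map $f:M\to\mathbb{CP}^2$. The stable class

$$\beta=[TM]-f^*[T\mathbb{CP}^2]$$

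has $w_1=w_2=0$, so it vanishes on the $3$-skeleton. If $M$ is noncompact, it follows that $\beta=0$.

Suppose $M$ is closed, with signature $\sigma$. Then $\beta$ is pulled back from $\widetilde{KO}(S^4)\cong\mathbb Z$ by a degree-one map, so it is detected by $p_1$. The signature theorem gives $\langle p_1(\beta),[M]\rangle=3\sigma-3c^2$. It remains to choose $c$ with $c^2=\sigma$.

Adding even classes to $c$ realizes every characteristic vector of the intersection form on $H^2(M;\mathbb Z)/\text{torsion}$. By Donaldson's theorem that definite intersection forms are diagonalizable [Do], and by the classification of indefinite unimodular forms, there are two cases.

- The form is diagonal, possibly of rank zero. Take $c$ to be the sum of the vectors of a diagonal basis.
- The form is even and indefinite. Then $8\mid\sigma$, and there are vectors $e_1,e_2$ with $e_1^2=e_2^2=0$ and $e_1\cdot e_2=1$. Take $c=2e_1+(\sigma/4)e_2$.

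In both cases $c$ is characteristic and $c^2=\sigma$. So $\beta=0$, and Theorem C applies.

**(d)** Let $\mathbb P=\operatorname{Gr}_m(\mathbb R^{2m+1})$, which has dimension $m+m^2$. If $\gamma$ is its tautological bundle, then $[T\mathbb P]=(2m+1)[\gamma]-[\gamma]^2$ in $KO(\mathbb P)$.

Since $\dim M=m$, every $\alpha\in\widetilde{KO}(M)$ equals $[f^*\gamma]-m$ for some map $f:M\to\mathbb P$. The reduced class of $f^*T\mathbb P$ is then $\alpha-\alpha^2$.

The reduced class $\tau$ of $TM$ is nilpotent. So the Catalan series

$$\alpha=\tau+\tau^2+2\tau^3+5\tau^4+\cdots$$

is a finite sum, and it solves $\alpha-\alpha^2=\tau$. Since $S^j$ is stably parallelizable, Theorem C applies to the composite $M\times S^j\to M\to\mathbb P$. ∎
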